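# Verification of Probabilistic Threshold Automata against Strong Adversaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probabilistic threshold automata model randomized fault-tolerant algorithms run by arbitrarily many processes. Existing verification methods restrict the adversary or check sufficient conditions. It has been open which probabilistic guarantees can be decided, for all system sizes, against a strong adversary that sees every coin toss. We answer this question for three standard guarantees. Success with positive probability, and success with probability bounded away from zero, are undecidable with local coins and coNEXP-complete with common coins. In contrast, negligibility of the error probability is coNP-complete for arbitrary automata: the error either decays exponentially, at a computable rate, or is at least inverse polynomial infinitely often. The main tool is a quantitative version of the characterization of reachability by steady paths and flow equations due to Balasubramanian, Esparza, and Lazić.

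## 1 Introduction

Many fault-tolerant distributed algorithms toss coins, either to break symmetry or to sample committees. Their guarantees should hold for every number of processes and against a *strong adversary*, which chooses each step after seeing all earlier tosses. Proofs against such adversaries are delicate, and published algorithms have turned out to be vulnerable to them [1, 2].

Threshold automata, introduced by Konnov, Veith, and Widder [14], describe algorithms whose processes wait for a number of messages that depends on the system size. Without coins, their verification is well understood. Balasubramanian, Esparza, and Lazić [5] cut every path into a few *steady* paths, along which no guard changes its value, and describe each of them by flow equations. This makes the reachability relation definable in existential Presburger arithmetic.

Bertrand, Konnov, Lazić, and Widder [6] added coins to the model. They verify almost-sure termination against *round-rigid* adversaries, for algorithms that toss their coins at the end of a round. The method was extended to weak adversaries in [7]. Gao *et al.* [11] treat common coins by checking sufficient conditions, and Lin and Rümmer [15] give an incomplete method for arbitrary schedulers in a different model. These works leave open the decidability of verification against strong adversaries, and they do not compute probabilities. To our knowledge, no decidability or complexity result was known for any of the following questions.

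- *Positive success.* Does the algorithm succeed with positive probability in every system? Asked of a single round, this is the usual basis for almost-sure termination.
- *Uniform success.* Is the success probability bounded away from zero over all systems? This is the usual basis for a constant expected number of rounds.
- *Negligible error.* Does the error probability decrease faster than every inverse polynomial in a security parameter? This is the usual requirement for algorithms that sample committees.

In the first part of the paper we show that the first two problems are undecidable, even for very simple automata. In the second part we turn the characterization of [5] into a characterization of probabilities. Each solution of the flow equations receives a cost, and the costs bound the power of the adversary from both sides. It follows that negligible error is coNP-complete, and so no harder than safety without coins. In the last part we show that the first two problems become coNEXP-complete when all coins are common.

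Complete proofs are given in the Appendix.

## 2 Probabilistic Threshold Automata

**Environments.** An *environment* consists of a finite set $\Pi$ of parameters ranging over $\mathbb N$, a *resilience condition* $RC\subseteq\mathbb N^\Pi$ given by an existential Presburger formula, and a linear function $\mathit{size}\colon RC\to\mathbb N$ giving the number of processes.

**Automata.** A *probabilistic threshold automaton* has a finite set of locations, some of them initial, a finite set $\Gamma$ of shared variables, and a finite set of rules. A *rise guard* has the form $y\ge a$ and a *fall guard* has the form $y<a$, where $y\in\Gamma$ and $a$ is an affine function of the parameters with rational coefficients. We write $\Phi$ for the set of guards of the automaton.

A *rule* $r$ has a source location, a conjunction of guards, and a nonempty finite set $T_r$ of *outcomes*. An outcome $t$ has a destination location, an update in $\{0,1\}^\Gamma$, and a rational probability $\pi(t)>0$, with $\sum_{t\in T_r}\pi(t)=1$. An outcome inherits the source and the guards of its rule. We write $T$ for the disjoint union of the sets $T_r$.

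A rule is *deterministic* if it has one outcome, and *probabilistic* otherwise. Regarding every outcome as a rule gives an ordinary threshold automaton in the sense of [5]. Cycles, and updates on cycles, are allowed.

**Configurations and paths.** A *configuration* gives the number of processes in each location, the values of the shared variables, and a parameter valuation $\mathbf p\in RC$. It has $\mathit{size}(\mathbf p)$ processes in total. It is *initial* if all processes are in initial locations and all variables are zero.

A rule is *enabled* if its source is occupied and its guards hold. A *step* takes an outcome of an enabled rule, moves one process from the source to the destination, and adds the update to the variables. A *path* is a sequence of consecutive steps.

**Adversaries.** An *adversary* maps each finite path to a rule enabled at its end, or to the decision to stop. The outcome of the chosen rule is drawn according to $\pi$.

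Errors are specified by a *target*, an existential Presburger formula $\psi$ over configurations. A *coverability target* says that a given location is occupied. The *value* $\mathrm{val}(\sigma)$ is the supremum, over all adversaries, of the probability of visiting the target from $\sigma$.

**Example 1.** Consider a vote among $n$ processes, at most $f$ of which are Byzantine. Each process joins the committee with probability $1/10$. A correct member votes for one value, and a Byzantine member votes for both. The automaton has three rules from an initial location to a final one.

| Rule | Guard | Update with probability $1/10$ | Update with probability $9/10$ |
|---|---|---|---|
| $r_0$ | true | $v_0$++ | none |
| $r_1$ | true | $v_1$++ | none |
| $r_B$ | $b<f$ | $b$++, $v_0$++, $v_1$++ | $b$++ |

The target $v_0\ge n/15\wedge v_1\ge n/15$ says that both values receive two thirds of the expected committee size. It is reachable even for $f=0$, so an analysis that ignores probabilities says nothing useful about this algorithm.

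## 3 Positive and Uniform Success

**Definition 1.** Given an environment, an automaton, and a target, the *positive success problem* asks whether $\mathrm{val}(\sigma)<1$ for every initial $\sigma$. The *uniform success problem* asks whether the supremum of these values is smaller than $1$.

**Theorem 1.** *Both problems are undecidable, even for acyclic automata with one parameter, only rise guards, only fair binary coins, and a coverability target.*

*Proof (Sketch).* The adversary spells out the computation of a two-counter machine, using one process per instruction. Each of these processes tosses a coin, which either passes the instruction or *challenges* it. The target requires exactly one challenge, together with some linear conditions on the numbers of instructions used.

If a correct instruction is challenged, the conditions hold and the adversary wins. If the first incorrect instruction is challenged, they fail, and every attempt to repair them risks a second challenge. So the coins force the adversary to respect the conditions after every instruction, although they are checked only once. ∎

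Challenges are a familiar device in undecidability proofs for counter games, such as robot games [17]. A related result is the undecidability of almost-sure reachability of semilinear sets for probabilistic basic parallel processes [8].

The theorem carries over to termination. Suppose an automaton has a single initial location $\ell_0$ and a target location $\ell_F$. Its *iteration* consists of infinitely many copies, called rounds, each with its own variables. The location $\ell_F$ of each round is identified with the location $\ell_0$ of the next. In particular, processes carry no state from one round to the next.

**Corollary 1.** *It is undecidable whether the iteration of an acyclic automaton terminates almost surely for all system sizes and all adversaries. It is also undecidable whether its expected number of rounds is bounded by a constant.*

## 4 Reachability Probabilities

The *context* of a configuration is the set of rise guards that hold in it and fall guards that fail in it. Variables never decrease, so the context changes at most $|\Phi|$ times along a path. A path is *steady* if its context does not change. We use the following result.

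**Proposition 1** ([5], Theorem 4 and the remark following its proof). *Let $\sigma,\sigma'$ have the same parameters and the same context, and let $x\in\mathbb N^T$. There is a steady path from $\sigma$ to $\sigma'$ in which every $t$ occurs exactly $x_t$ times iff the following hold.*

- **(F1)** *Adding $x_t$ times the effect of each $t$ to $\sigma$ gives $\sigma'$.*
- **(F2)** *If $x_t>0$, then the guards of $t$ hold in $\sigma$.*
- **(F3)** *If $x_t>0$, then the source of $t$ can be reached from a location occupied in $\sigma$ along outcomes $t'$ with $x_{t'}>0$.*

**Schemes.** Cutting at the context changes, we can write every path from an initial configuration to the target as

$$\sigma_0\xrightarrow{*}\sigma_0'\xrightarrow{t_1}\sigma_1\xrightarrow{*}\sigma_1'\ \cdots\ \xrightarrow{t_k}\sigma_k\xrightarrow{*}\sigma_k', \tag{1}$$

where $k\le|\Phi|$ and the paths $\sigma_i\xrightarrow{*}\sigma'_i$ are steady. *Segment* $i$ consists of the $i$-th steady path and, if $i<k$, the step $t_{i+1}$.

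We may assume that $RC$ and $\psi$ are existentially quantified positive Boolean combinations of non-strict integer inequalities. A *scheme* records:

- a number $k\le|\Phi|$ and outcomes $t_1,\dots,t_k$;
- for each $i\le k$, a context $\omega_i$, a set $S_i$ of outcomes, and a set $O_i$ of locations;
- a set of inequalities of $RC$ and $\psi$ that suffices to make both Boolean combinations true.

We require that the guards of $t_{i+1}$ and of all outcomes in $S_i$ hold in $\omega_i$, and that the source of every outcome in $S_i$ can be reached from $O_i$ along $S_i$. There are finitely many schemes, each of polynomial size.

**The polyhedron of a scheme.** Let $z$ be a vector of nonnegative unknowns. It contains the configurations of (1), which share their parameters, the quantified variables of $RC$ and $\psi$, and the number $x_{i,t}$ of occurrences of each outcome $t$ in each segment $i$. Let $x_i'$ be $x_i$ with one occurrence of $t_{i+1}$ removed, and let $x_k'=x_k$. We impose the following constraints.

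*Step 1.* The configuration $\sigma_0$ is initial, and the recorded inequalities hold for the parameters and for $\sigma_k'$.

*Step 2.* Both $\sigma_i$ and $\sigma_i'$ have context $\omega_i$. We clear denominators and write $u<v$ as $u+1\le v$.

*Step 3.* We have $x'_{i,t}\ge1$ for $t\in S_i$ and $x'_{i,t}=0$ otherwise. Every location of $O_i$ holds at least one process in $\sigma_i$. Condition (F1) holds for $\sigma_i$, $x_i'$, and $\sigma_i'$.

*Step 4.* For $i<k$, the source of $t_{i+1}$ holds at least one process in $\sigma_i'$, and applying $t_{i+1}$ gives $\sigma_{i+1}$.

These constraints form a system $Az\ge b$ of polynomial size. Over the reals, let

$$Q=\{z\ge0 : Az\ge b\},\qquad K=\{w\ge 0: Aw\ge0\}.$$

The scheme is *feasible* if $Q$ contains an integer point. By Proposition 1, every path (1) gives an integer point of the polyhedron of some scheme. Conversely, every integer point is realized by a path of the form (1) with the given configurations and counts.

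**Costs.** A *slot* is a pair $s=(i,r)$ of a segment and a rule. Its *length*, *deviation*, and *cost* are

$$N_s(z)=\sum_{t\in T_r}x_{i,t},\qquad D_s(z)=\sum_{t\in T_r}\bigl|x_{i,t}-\pi(t)N_s(z)\bigr|,\qquad H_s(z)=\sum_{t\in T_r}x_{i,t}\ln\frac{x_{i,t}}{\pi(t)N_s(z)}.$$

Terms of $H_s$ with $x_{i,t}=0$ are zero. Let $H=\sum_sH_s$.

The cost $H_s$ is $N_s$ times the relative entropy of the observed frequencies with respect to $\pi$. It is continuous and positively homogeneous. Pinsker's inequality [9] and the inequality $\ln u\le u-1$ give

$$\frac{D_s^2}{2N_s}\ \le\ H_s\ \le\ \frac{D_s^2}{\pi_{\min}N_s}, \tag{2}$$

where $\pi_{\min}$ is the least probability of an outcome and $0/0=0$.

**Theorem 2.** *Let $C$ be the number of schemes.*

*(a) If $z$ is an integer point of the polyhedron of a scheme, with initial configuration $\sigma_0$, then*
$$\mathrm{val}(\sigma_0)\ \ge\ e^{-H(z)}\prod_s\bigl(N_s(z)+1\bigr)^{-|T|-2}.$$

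*(b) If $\sigma_0$ is initial and $\mathrm{val}(\sigma_0)>0$, then the polyhedron of some feasible scheme contains a real point $z$ with initial configuration $\sigma_0$ such that*
$$\mathrm{val}(\sigma_0)\ \le\ 2C\,e^{-H(z)}.$$

*Proof (Sketch).* For (a), a single path is in general exponentially unlikely, so the adversary must cope with almost every order of the outcomes. We show that a greedy adversary succeeds whenever the counts are right and the last exit from each location is the intended one.

For (b), we condition on reaching the target according to a fixed scheme and take the expected value of $z$. This point lies in $Q$ by convexity, and a change of measure bounds the probability by its cost. ∎

The last-exit argument is the one used for counting Euler tours [19]. The conditioning argument follows Csiszár's large-deviation bound for convex sets [10].

## 5 Negligible Error

We fix a *security parameter* $\lambda\in\Pi$. It may be the number of processes, but the other parameters need not be bounded in terms of it. Let $\mathrm{err}(m)$ be the supremum of $\mathrm{val}(\sigma)$ over all initial $\sigma$ with $\lambda=m$, or $0$ if there are none.

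**Definition 2.** Given an environment, an automaton, a target, and $\lambda$, the *negligible error problem* asks whether $\mathrm{err}(m)=O(m^{-c})$ for every $c$.

One might expect the error to be negligible unless some $w\in K$ increases $\lambda$ and has deviation zero in all slots. This is false.

**Example 2.** Each of $n$ processes tosses a fair coin, and the target says that heads exceed tails by at least $\lambda$. Every $w\in K$ that increases $\lambda$ has positive deviation. However, if $n$ is unconstrained, then the systems with $n=\lambda^2$ reach the target with probability bounded away from zero.

So deviations are free in slots that can be made much longer than $\lambda$. Free deviations in some slots may in turn allow the adversary to make further slots long.

**Free slots.** Fix a feasible scheme, and write $\lambda(w)$ for the $\lambda$-entry of a vector $w$. Start with $U=\emptyset$ and repeat the following as long as possible.

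> Find a rational $w\in K$ such that $\lambda(w)=0$, $D_s(w)=0$ for all $s\notin U$, and $N_s(w)>0$ for some $s\notin U$. Add to $U$ all slots with $N_s(w)>0$.

The condition $D_s(w)=0$ is a system of linear equations. So each iteration is a linear program, and the procedure takes polynomial time. We call the slots of the final set $U$ *free*. The *rate* of the scheme is

$$\inf\{\,G(w) : w\in K,\ \lambda(w)=1\,\},\qquad\text{where } G=\sum_{s\notin U}H_s .$$

Let $\rho\in[0,\infty]$ be the least rate of a feasible scheme, with $\inf\emptyset=\infty$. The constants hidden in the $O$-notation below depend on the instance only.

**Theorem 3.** *The number $\rho$ can be computed to any precision, and*
$$\limsup_{m\to\infty}\frac{\ln\mathrm{err}(m)}{m}=-\rho .$$
*Moreover, if $\rho=0$, then $\mathrm{err}(m)\ge m^{-O(1)}$ on an infinite arithmetic progression.*

In particular, the error is negligible iff $\rho>0$. A negligible error is always exponentially small, so a decay like $2^{-\sqrt m}$ cannot occur.

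Although $\rho$ is defined using logarithms, testing whether it is zero needs only linear arithmetic.

**Theorem 4.** *The negligible error problem is coNP-complete.*

**Example 3.** Take $\lambda=n$ in Example 1. No slot is free. A vector of $K$ with deviation zero satisfies $2n/15\le v_0+v_1\le(n+f)/10$, and hence $f\ge n/3$. So the error is exponentially small under the resilience condition $n\ge4f$. Under the condition $n>3f$, the cone admits $f=n/3$, and the error is not negligible.

## 6 Common Coins

A common coin is tossed once, and its result is available to all processes. We say that an automaton *has common coins* if every probabilistic rule has a guard $y<1$ for some variable $y$ that all its outcomes increment. Such a rule occurs at most once on a path, and its outcomes can publish the result in further variables. Imperfect coins are covered too: an additional outcome can unlock both values and leave the choice to the adversary.

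**Theorem 5.** *For automata with common coins, the supremum of $\mathrm{val}(\sigma)$ over initial configurations is attained, rational, and computable. Positive and uniform success coincide and are coNEXP-complete. For a fixed number of probabilistic rules they are coNP-complete. The lower bounds hold for acyclic automata and coverability targets.*

*Proof (Sketch).* An adversary is described by a tree that branches only at coin tosses. Its edges are instances of the reachability relation of the deterministic rules. By [5], the existence of an adversary with a given tree is therefore an existential Presburger statement.

For the lower bound, the prime divisors of one parameter encode an exponentially long truth assignment, and the coins choose a constraint to be checked. The encoding by primes follows Haase [12]. ∎

## 7 Conclusions

We have determined the decidability of three probabilistic guarantees of threshold automata against strong adversaries. Positive and uniform success are undecidable with local coins and coNEXP-complete with common coins. Negligible error is coNP-complete for all automata, and the optimal exponent of the error is computable.

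Our decidability results concern a single automaton, and so any fixed number of rounds. They assume that the probabilities of the outcomes do not depend on the parameters. We leave open the case of parameter-dependent probabilities, and the decidability of whether $\mathrm{err}(m)$ tends to zero.

# APPENDIX

## A Detailed proofs from Section 3

We begin with a construction that is used again in Appendix D.

Let $n$ be the number of processes, all of which start in $\ell_0$. We are given some rules with source $\ell_0$, called *moves*. Each of their outcomes $t$ has a weight $e(t)\in\{-1,0,1\}^d$. The *score* of a path is the sum of the weights of the outcomes occurring in it. We are also given a positive Boolean combination $\theta$ of inequalities $\mathit{score}_j\ge a$, with $a$ affine in the parameters.

The automaton $\mathcal A(\theta)$ is built as follows.

- We add an unguarded deterministic *idle* move of weight zero, and fresh variables $y_1,\dots,y_d$.
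- Each outcome $t$ of a move leads to a fresh location. From there, two consecutive unguarded deterministic rules add $1+e_j(t)$ to each $y_j$ in total and lead to a common location $\ell_1$.
- From $\ell_1$ to the target location $\ell_F$ we put a series-parallel graph of deterministic rules. Conjunctions of $\theta$ become series compositions and disjunctions become parallel compositions. An inequality $\mathit{score}_j\ge a$ becomes a rule with guard $y_j\ge n+a$.

**Lemma 1.** *If a path from the initial configuration ends with $\ell_F$ occupied, then its score satisfies $\theta$. If its score satisfies $\theta$, then deterministic rules can bring all processes to $\ell_F$.*

*Proof.* At most $n$ moves occur, and a move with outcome $t$ contributes at most $1+e_j(t)$ to $y_j$. So $y_j\le n+\mathit{score}_j$ at all times. If $\ell_F$ is occupied, the guards along some route from $\ell_1$ to $\ell_F$ were true when they were passed. They are rise guards, so they still hold, and this gives $\theta$.

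For the second claim, let the processes remaining in $\ell_0$ idle, and bring all processes that have not yet reached $\ell_1$ to $\ell_1$. Then $y_j=n+\mathit{score}_j$ for all $j$, so some route from $\ell_1$ to $\ell_F$ is open. The first time this happens, the adversary can send every process that is in $\ell_1$ along this route. The adversaries constructed below let no process leave $\ell_1$ earlier, and we use the second claim only for such paths. ∎

### Proof of Theorem 1

A two-counter machine has edges $(q,\mathit{op},q')$ with $q\ne q'$, where $\mathit{op}$ increments a counter, decrements a positive counter, or tests a counter for zero. It starts in $q_0$ with both counters zero. The halting state $q_H\ne q_0$ has no outgoing edge, and in every other state exactly one edge is executable for each counter valuation. Halting is undecidable [16].

For each edge we introduce an unguarded move with two outcomes, *pass* and *challenge*, of probability $1/2$ each. The score has the following components, together with their negations:

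- $s_q$, the number of moves made that enter $q$ minus the number that leave $q$;
- $c_j$, the number of increments minus the number of decrements of counter $j$;
- $h$, the number of challenges;
- $h_j$, the number of challenged zero tests of counter $j$.

Define

$$\mathit{Ok}\ \equiv\ h=1\ \wedge\ s_{q_0}\ge-1\ \wedge\bigwedge_{q\ne q_0}s_q\ge0\ \wedge\bigwedge_{j=1,2}\bigl(c_j\ge0\wedge(h_j\le0\vee c_j\le0)\bigr),$$

$$\mathit{Halted}\ \equiv\ h=0\ \wedge\ s_{q_H}\ge1 .$$

Idle moves are ignored from now on. Call the $i$-th move *correct* if it is the $i$-th step of the computation of the machine.

Suppose that the first $k$ moves are correct and pass, and that the next one is challenged. We claim that $\mathit{Ok}$ then holds iff this move is correct. If its source $q$ is not the current state, the inequality for $s_q$ fails. If it decrements an empty counter, then $c_j=-1$. If it tests a positive counter for zero, then $h_j=1$ and $c_j>0$. In all other cases the edge is executable, hence correct, and $\mathit{Ok}$ holds.

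Now fix an adversary. Consider its execution in which all moves pass, and let $k$ be the length of the longest prefix of correct moves. Let $E$ be the event that the first $k$ moves pass and the next two, as far as they are made, are challenged. Then $\Pr(E)\ge2^{-k-2}$.

On $E$ the formula $\mathit{Ok}$ never holds. During the first $k$ moves we have $h=0$. After move $k+1$ it fails by the claim. From move $k+2$ on we have $h\ge2$.

*Uniform success.* Consider $\mathcal A(\mathit{Ok})$. If the machine halts after $L$ steps, then $k\le L$, so by Lemma 1 the value is at most $1-2^{-L-2}$ for every $n$. If it does not halt, the adversary can make correct moves until the first challenge, so the value is at least $1-2^{-n}$. Hence uniform success holds iff the machine halts.

*Positive success.* Consider $\mathcal A(\mathit{Ok}\vee\mathit{Halted})$. If the machine halts after $L$ steps, take $n=L$. The adversary makes correct moves until a challenge occurs or the machine halts, and wins with probability $1$. If the machine does not halt, then $\mathit{Halted}$ never holds on $E$ either. Since $k\le n$, the value is at most $1-2^{-n-2}$. Hence positive success holds iff the machine does not halt. ∎

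### Proof of Corollary 1

Take either of the two automata, and let $v_n$ be its value for $n\ge1$ processes. Every route to $\ell_F$ checks an equation $h=a$. It does so by requiring the variable for $h$ to be at least $n+a$ and the variable for $-h$ to be at least $n-a$. Each move adds at most $2$ to the sum of these variables. So all $n$ processes have made their move in a round before any process leaves it, and the coins of different rounds are not interleaved.

Consequently, given any history up to the first entry into a round, the next round is entered with probability at most $v_n$. This bound is attained: the automaton is acyclic, so it has an optimal adversary. We may assume that this adversary lets no process leave $\ell_1$ until the score satisfies $\theta$, and by Lemma 1 it can then bring all processes into the next round.

So the largest probability of completing $j$ rounds is $v_n^j$, and one adversary attains it for all $j$. Termination is almost sure for all adversaries iff $v_n<1$. The largest expected number of rounds is $1/(1-v_n)$. Both claims now follow from the proof of Theorem 1. ∎

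## B Detailed proofs from Section 4

### Proof of Theorem 2(a)

By Proposition 1 there is a path $\tau$ of the form (1) that realizes $z$. For each slot $s=(i,r)$, draw $N_s(z)$ independent outcomes of $r$ in advance. The $j$-th use of $r$ in segment $i$ receives the $j$-th of these *samples*. Our adversary does not look at unused samples, so this does not change the distribution of its executions.

Call the samples *good* if the following hold.

1. In each slot $(i,r)$, each outcome $t$ occurs exactly $x_{i,t}$ times.
2. For $i<k$, the last sample for the rule of $t_{i+1}$ in segment $i$ is $t_{i+1}$.
3. For each $i$ and each location $\ell$, consider the last step with source $\ell$ in the $i$-th steady path of $\tau$, if there is one. If this step is the $j$-th use of its rule $r$ in the segment, then the $j$-th sample of $(i,r)$ is its outcome.

By the method of types [9, Theorem 11.1.4], condition 1 holds for slot $s$ with probability at least $(N_s+1)^{-|T|}e^{-H_s}$. Given condition 1, all arrangements of the samples are equally likely. Conditions 2 and 3 prescribe at most two positions per slot, and $\tau$ shows that the prescriptions can be met. So in a nonempty slot they hold with conditional probability at least $N_s^{-2}$. The slots are independent, so the samples are good with at least the probability stated in the theorem.

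It remains to give an adversary that reaches the target whenever the samples are good. Suppose it has reached $\sigma_i$. For each location $\ell$, list the rules of the steps with source $\ell$ in the $i$-th steady path of $\tau$, in their order of occurrence. While some occupied location has an unfinished list, the adversary takes the first such location and fires the next rule of its list. It stops if that rule is disabled.

With good samples, the outcomes used so far form a sub-multiset of $x_i'$. So the variables lie between their values in $\sigma_i$ and in $\sigma_i'$. The context is therefore $\omega_i$, and all required guards hold.

Suppose that the loop ends with a nonempty set $W$ of locations whose lists are unfinished. All locations of $W$ are then empty. The unused samples of the steady part have their sources in $W$, and adding their effects gives $\sigma_i'$. None of them increases the number of processes in $W$, and this number cannot become negative. So all these samples have their destinations in $W$, and $W$ is empty in $\sigma_i'$.

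Now take the last step of the $i$-th steady path of $\tau$ whose source is in $W$. By condition 3, its outcome is one of the unused samples, so it puts a process into $W$. No later step of this steady path has its source in $W$. Hence $W$ is occupied in $\sigma_i'$, a contradiction.

So all lists are finished, and the adversary is in $\sigma_i'$. If $i<k$, it fires the rule of $t_{i+1}$ and reaches $\sigma_{i+1}$ by condition 2. By induction it reaches $\sigma_k'$, which satisfies $\psi$. ∎

### Proof of Theorem 2(b)

There is an adversary that stops after a bounded number of steps, stops as soon as it visits the target, and visits it with probability at least $\mathrm{val}(\sigma_0)/2$. It has finitely many executions. Cut each successful execution $\tau$ at its context changes, and fix a corresponding scheme and integer point $Z(\tau)$. Write $X_{i,t}(\tau)$ for the counts in $Z(\tau)$.

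For some scheme, the set $E$ of successful executions with that scheme has $\Pr(E)\ge\mathrm{val}(\sigma_0)/(2C)$. This scheme is feasible. Let $z=\mathbb E[Z\mid E]$, with counts $x_{i,t}$. By convexity $z\in Q$, and its initial configuration is $\sigma_0$.

For a slot $s=(i,r)$ and $t\in T_r$, put $q_{i,t}=x_{i,t}/N_s(z)$ if $N_s(z)>0$. In all other cases put $q_{i,t}=\pi(t)$. Let $\Pr'$ be the distribution of executions of the same adversary when, after exactly $i$ context changes, outcomes are drawn with probabilities $q_{i,t}$. For $\tau\in E$,

$$L(\tau):=\frac{\Pr'(\tau)}{\Pr(\tau)}=\prod_{i,t}\Bigl(\frac{q_{i,t}}{\pi(t)}\Bigr)^{X_{i,t}(\tau)} .$$

This is positive, since $X_{i,t}(\tau)>0$ implies $x_{i,t}>0$. By linearity of expectation, $\mathbb E[\ln L\mid E]=H(z)$. Jensen's inequality now gives

$$1\ \ge\ {\Pr}'(E)\ =\ \Pr(E)\cdot\mathbb E[L\mid E]\ \ge\ \Pr(E)\,e^{H(z)} .$$

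Hence $\mathrm{val}(\sigma_0)\le2C\Pr(E)\le2Ce^{-H(z)}$. ∎

## C Detailed proofs from Section 5

For the three lemmas below, fix a feasible scheme with set $U$ of free slots and rate $\varrho$. Let $N$ and $D$ be the sums of $N_s$ and $D_s$ over $s\notin U$.

We use two standard facts. First, a nonempty rational polyhedron is the sum of a polytope contained in it and its recession cone, which has finitely many computable rational generators [18]. Second, a bounded increase of $u\ge 0$ changes $u\ln u$ by $O(\ln(2+u))$. So for $w\ge0$ and for $v\ge0$ ranging over a bounded set,

$$|G(v+w)-G(w)|=O\bigl(\ln(2+N(w))\bigr). \tag{3}$$

**Lemma 2.** *There is a computable constant $c$ such that $N(z)\le c\,(1+\lambda(z)+G(z))$ for all $z\in Q\cup K$.*

*Proof.* Extend $Q$ by unknowns $d_{i,t}\ge|x_{i,t}-\pi(t)N_s(z)|$, one for each $s=(i,r)\notin U$ and $t\in T_r$. This gives a polyhedron $Q'$ in the nonnegative orthant. Write $|d|$ for the sum of the new unknowns.

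Let $(w,d)$ be a generator of the recession cone of $Q'$. If $\lambda(w)+|d|=0$, then $\lambda(w)=D(w)=0$. Since the computation of the free slots has stopped, this implies $N(w)=0$.

So there is a computable $a$ such that $N\le a(\lambda+|d|)$ holds on all generators and $N\le a$ holds on the polytope part of $Q'$. Choosing $d$ minimal gives $N\le a(1+\lambda+D)$ on $Q\cup K$.

By (2) and the Cauchy–Schwarz inequality, $D\le\sqrt{2NG}$. Hence $aD\le N/2+a^2G$, and so $N\le2a(1+\lambda)+2a^2G$. ∎

**Lemma 3.** *If $\varrho=\infty$, then $\lambda$ is bounded on $Q$. Otherwise the infimum defining $\varrho$ is attained and can be computed to any precision, and every $z\in Q$ with $\lambda(z)=m\ge2$ satisfies $H(z)\ge\varrho m-O(\ln m)$.*

*Proof.* Write $z\in Q$ as $v+w$, with $v$ in a fixed polytope and $w\in K$. If $\varrho=\infty$, then $\lambda(w)=0$, which gives the first claim.

Let $\varrho<\infty$, and compute a rational $w^*\in K$ with $\lambda(w^*)=1$. The function $G$ depends only on the counts of the slots outside $U$. By Lemma 2, these counts have a computable bound for all $w\in K$ with $\lambda(w)=1$ and $G(w)\le G(w^*)$. Projections of rational polyhedra are rational polyhedra. So $\varrho$ is the minimum of $G$ on a computable rational polytope. Since $G$ is computable and has a computable modulus of continuity there, the minimum can be approximated to any precision.

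For the last claim we may assume $G(z)\le\varrho m$, since $H\ge G$. Then $N(z)=O(m)$ by Lemma 2. By homogeneity, $G(w)\ge\varrho\lambda(w)\ge\varrho m-O(1)$. Now (3) gives $H(z)\ge G(z)\ge\varrho m-O(\ln m)$. ∎

The next lemma makes each free slot at least as long as the square of its deviation, up to a constant factor. A similar quadratic relation arises in the asymptotic analysis of probabilistic counter systems [3].

**Lemma 4.** *Let $z_0\in Q$ and $w\in K$ be integer vectors with $\lambda(w)>0$. Then for all integers $\mu\ge2$,*
$$\mathrm{err}\bigl(\lambda(z_0)+\mu\lambda(w)\bigr)\ \ge\ \mu^{-O(1)}e^{-\mu G(w)},$$
*where the hidden constant may depend on $z_0$ and $w$.*

*Proof.* Let $w_1,\dots,w_J$ be the vectors found when computing the free slots, scaled to be integral. Put $\mu_{J+1}=\mu$ and $\mu_j=\mu_{j+1}^2$ for $1\le j\le J$. Let

$$z=z_0+\mu w+\sum_{j=1}^J\mu_jw_j .$$

This is an integer point of $Q$. Its entries are polynomial in $\mu$, and $\lambda(z)=\lambda(z_0)+\mu\lambda(w)$.

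Let $s$ be a slot that entered $U$ in iteration $j$. Then $D_s(w_i)=0$ for all $i\le j$, and $N_s(w_j)\ge1$. Since $D_s$ is subadditive and homogeneous, $D_s(z)=O(\mu_{j+1})$. On the other hand $N_s(z)\ge\mu_j=\mu_{j+1}^2$. So $H_s(z)=O(1)$ by (2).

In the slots outside $U$, all counts of $w_1,\dots,w_J$ are zero. So (3) gives $G(z)=G(z_0+\mu w)=\mu G(w)+O(\ln\mu)$.

Altogether $H(z)=\mu G(w)+O(\ln\mu)$, and the claim follows from Theorem 2(a). ∎

### Proof of Theorem 3

There are finitely many schemes. Their feasibility is decidable by integer programming, and the finiteness of their rates by linear programming. So $\rho$ can be computed to any precision by Lemma 3.

If $\rho=\infty$, then Theorem 2(b) and Lemma 3 give $\mathrm{err}(m)=0$ for all large $m$, and we are done. Otherwise they give $\mathrm{err}(m)\le m^{O(1)}e^{-\rho m}$, so the limit superior is at most $-\rho$.

For the converse, take a feasible scheme of rate $\rho$ and let $\varepsilon>0$. Rational points are dense in $\{w\in K:\lambda(w)=1\}$, and $G$ is continuous and homogeneous. So there is an integer $w\in K$ with $\lambda(w)>0$ and $G(w)\le(\rho+\varepsilon)\lambda(w)$. By Lemma 4, the limit superior is at least $-\rho-\varepsilon$.

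Finally, the infimum is attained, and $G(w)=0$ iff $D(w)=0$ by (2). So a feasible scheme has rate zero iff the rational linear system

$$w\in K,\qquad\lambda(w)=1,\qquad D_s(w)=0\ \text{ for all } s\notin U \tag{4}$$

has a solution. In that case, apply Lemma 4 to an integer multiple of a rational solution. This gives $\mathrm{err}(m)\ge m^{-O(1)}$ on an infinite arithmetic progression. ∎

### Proof of Theorem 4

By the proof of Theorem 3, the error is not negligible iff system (4) is solvable for some feasible scheme. We guess a scheme and an integer point of its polyhedron. If such a point exists, there is one of polynomial bit size [18]. We then compute the free slots and solve (4) by linear programming. So the complement of the problem is in NP.

Parameterized coverability is NP-hard for acyclic threshold automata without probabilities [5, Theorem 1]. Given an instance, add a fresh parameter $\lambda$ that occurs nowhere else. Then $\mathrm{err}$ is constantly $1$ if the location can be covered, and constantly $0$ otherwise. So the problem is coNP-hard. ∎

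## D Detailed proofs from Section 6

### Proof of Theorem 5

**Upper bounds.** Let $k$ be the number of probabilistic rules. A *plan* is a tree of depth at most $k$. Each leaf is labelled *win* or *quit*. Each inner node is labelled by a probabilistic rule and has one child per outcome. The *probability* of a plan is the sum, over its winning leaves, of the product of the probabilities along the branch.

Let $\phi_{\mathit{reach}}$ define reachability by deterministic rules. By [5, Theorem 5 and its proof], it is a disjunction of existential Presburger formulas of polynomial size, and a disjunct can be guessed in polynomial time.

We define a formula $\phi_P(\sigma)$ for each plan $P$. For a quitting leaf it is true. For a winning leaf it is $\exists\sigma'.\ \phi_{\mathit{reach}}(\sigma,\sigma')\wedge\psi(\sigma')$. For a root labelled $r$ with subtrees $P_t$, it is

$$\exists\sigma'.\ \phi_{\mathit{reach}}(\sigma,\sigma')\ \wedge\ \sigma'\text{ enables }r\ \wedge\bigwedge_{t\in T_r}\phi_{P_t}\bigl(t(\sigma')\bigr),$$

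where $t(\sigma')$ is the result of applying $t$ to $\sigma'$.

Witnesses for $\phi_P(\sigma)$ give an adversary that reaches the target with at least the probability of $P$. Conversely, follow a given adversary from $\sigma$ until it visits the target or chooses a probabilistic rule. Create a winning leaf in the first case, an inner node in the second, and a quitting leaf if neither happens. Then continue in each child. Every probabilistic rule occurs at most once on a path, so this gives a plan $P$ satisfying $\phi_P(\sigma)$. Its probability is that with which the adversary visits the target.

So the supremum of the values is the largest probability of a plan $P$ for which $\phi_P$ holds in some initial configuration. There are finitely many plans. Hence the supremum is attained, rational, and computable, and positive and uniform success coincide.

To refute them, guess a plan of probability $1$, a disjunct for each occurrence of $\phi_{\mathit{reach}}$, and a solution of the resulting formula. Plans have exponential size, and polynomial size if $k$ is fixed. Since existential Presburger arithmetic is in NP, both upper bounds follow.

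**Lower bounds.** For fixed $k$, hardness follows from [5, Theorem 1]. For the general case we use the following NEXP-complete problem [4]. Given a Boolean formula $B(u,b_1,b_2,b_3,v_1,v_2,v_3)$, where $u$ is a bit vector, the $b_i$ are vectors of $l$ bits, and the $v_i$ are bits, decide whether there is a function $F\colon\{0,1\}^l\to\{0,1\}$ such that

$$B\bigl(u,b_1,b_2,b_3,F(b_1),F(b_2),F(b_3)\bigr)\quad\text{holds for all }u,b_1,b_2,b_3 .$$

By Ingham's theorem [13], there is a constant $c\ge2$ such that every interval $I_b=[(c+b)^3,(c+b+1)^3)$ with $b\ge 0$ contains a prime. We identify vectors of $l$ bits with numbers $b<2^l$.

Let $\beta$ consist of the bits of $u$ and of three numbers $a_1,a_2,a_3$, each with enough bits to range over all $I_b$ with $b<2^l$. Let $\chi(m,\beta)$ state that one of the following holds.

- Some $a_i$ is composite or lies in none of these intervals.
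- There are $b_i,q_i,r_i$ with $b_i<2^l$, $a_i\in I_{b_i}$, $m=a_iq_i+r_i$, and $r_i<a_i$, such that $B(u,b_1,b_2,b_3,v_1,v_2,v_3)$ holds when $v_i$ is the truth value of $r_i=0$.

Then $F$ exists iff there is an $m$ such that $\chi(m,\beta)$ holds for all $\beta$. Given $F$, let $m$ be the product of all primes in the intervals $I_b$ with $F(b)=1$. Given $m$, let $F(b)=1$ iff the least prime of $I_b$ divides $m$.

The statement $\chi$ has an existential Presburger formula of polynomial size. Apart from the equations $m=a_iq_i+r_i$, it consists of NP properties of the bits of $\beta$ and of the $r_i$. By the Cook–Levin theorem these can be expressed with $0/1$ variables. The product $a_iq_i$ is a sum of variables, the $j$-th of which equals $0$ or $2^jq_i$ according to the $j$-th bit of $a_i$. Using auxiliary variables for repeated doubling, we can make all coefficients belong to $\{-1,0,1\}$. We write the quantifier-free part as a positive Boolean combination of inequalities.

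Now apply the construction of Appendix A with parameters $n$ and $m$.

- Each bit of $\beta$ gets a move that is a fair common coin.
- Each quantified variable gets a deterministic move. The value of the variable is the number of times this move is made.
- Each inequality gets a score component, equal to its part that is linear in the bits and the quantified variables. The constant and the term in $m$ go to the right-hand side.
- For each coin, a further component records that it has been tossed.

Let $\theta$ say that the quantifier-free part of $\chi$ holds and that all coins have been tossed.

Suppose some $m$ satisfies $\chi(m,\beta)$ for all $\beta$. There are finitely many $\beta$, so some $n$ provides enough processes for the coins and the witnesses in every case. The adversary tosses all coins and then makes the moves for the witnesses. By Lemma 1 it reaches the target with probability $1$.

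Otherwise every $m$ has a vector $\beta$ for which $\chi(m,\beta)$ is false. If we draw the coins in advance, they equal this vector with probability $2^{-|\beta|}$. In that case the target is never reached, again by Lemma 1.

So positive success holds iff $F$ does not exist, and the problem is coNEXP-hard. ∎
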